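\documentclass[aps,prd,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The ``layers'' of graphene to all orders,\\ their uncertainty relation and their minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Heisenberg algebras of graphene are known up to second order in the carbon--carbon distance $\ell$, and for hopping up to next-to-near neighbors. We obtain them in closed form on an entire valley, and show that the Dirac structure persists for hopping of any finite range. We then derive the uncertainty relation of the exact algebra. For every state in one valley, and for every state with energy between the van Hove singularities, the laboratory position and the supermomentum $\vec P_0$ obey
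\[
\Delta x^2\ \ge\ 3\ell^2+\frac{\hbar^2}{\av{P_0^2}}\left(1-\frac{9\ell^2\av{P_0^2}}{4\hbar^2}\right)^{2}.
\]
No expansion is involved, and the constants are optimal. A valley thus has a minimal length, equal to the lattice constant $\sqrt3\,\ell$. Between the van Hove singularities the minimal length is exactly twice as large. We also find a companion relation that is saturated by an explicit family of states, which runs from Gaussian packets to the maximally localized state.
\end{abstract}

\maketitle

\section{Introduction}

Away from the Dirac points, the quasiparticles of graphene \cite{review} feel the lattice on which they live. This makes the material a candidate analog of quantum gravity (QG) scenarios with a generalized uncertainty principle (GUP) \cite{KMM,ADV}, as first proposed in \cite{ip2,ip5}.

Iorio, Iveti\'c, Mignemi and Pais \cite{layers} organized the analogy into three ``layers'': the laboratory variables $(x,p)$, the supervariables $(X_0,P_0)$ and the hypervariables $(X,P)$. Their main result is that one may take $X=X_0=x$, with
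\be\label{alg}
[x^i,P_0^j]=\ii F^{ij}(\vec P_0)\,,\qquad [x^i,P^j]=\ii\,\mathcal F^{ij}(\vec P)\,.
\ee
(We set $\hbar=1$.) They computed $F$ and $\mathcal F$ through $O(\ell^2)$, with near and next-to-near neighbors. Later work added noncommuting coordinates \cite{NC}, carried the algebras over to a Planckian lattice \cite{Shah}, and proposed high harmonics as a probe of them \cite{HHG}. As far as we know, the algebras have not been taken beyond $O(\ell^2)$.

At that order the analogy lacks its central ingredient. What one wants to reproduce from QG is an inequality that forces a minimal length. Let $\Delta x^2=\av{|\vec x-\av{\vec x}|^2}$ and $\av{P_0^2}=\av{|\vec P_0|^2}$. The trace $F^{ii}=2-\ell^2|\vec P_0|^2/2$ found in \cite{layers} gives, by Robertson's inequality,
\be\label{old}
\Delta x^2\,\av{P_0^2}\ge\left(1-\tfrac14\ell^2\av{P_0^2}\right)^2 .
\ee
This is weaker than Heisenberg's relation, and it puts no positive floor under $\Delta x$.

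In this paper we remove the truncations, both in $\ell$ and in the number of neighbors, and we prove that
\be\label{GUP}
\boxed{\ \Delta x^2\ \ge\ 3\ell^2+\frac{1}{\av{P_0^2}}\left(1-\tfrac94\ell^2\av{P_0^2}\right)^2\ }
\ee
for all states of a valley, and for their superpositions across the two valleys. As in the GUP of \cite{KMM}, the bound on $\Delta x$ first falls as the momentum spread grows, then reaches a minimum, and then rises. Here the minimum is attained by a state of the actual lattice.

We use several known ideas. The link between a minimal length, a bounded space of wave numbers and a Dirichlet problem is explained in \cite{DGS,BPW}. The reduction of uncertainty relations to ground-state problems is developed in \cite{ACFMS}, for one-dimensional algebras with an even convex deformation. Lattice uncertainty relations without a minimal length are in \cite{JKS,FB}. The role of $SU(3)$ in the honeycomb lattice was noted in \cite{DSB}, and the map from a triangle to the deltoid that we need is classical \cite{Koornwinder,BZ}. What is new here is the exact form of (\ref{alg}), the inequality (\ref{GUP}), and the sharp relation and minimal lengths that accompany it.

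Section \ref{valley} describes the hopping functions and the valley. Sections \ref{second} and \ref{third} give the exact algebras of the second and third layers. Section \ref{relations} derives the uncertainty relations, and Section \ref{concl} collects the results. Three appendices contain the longer calculations.

\section{Graphene hopping functions and the shape of a valley}
\label{valley}

We consider the ideal infinite sheet, with one orthonormal orbital per site. We identify plane vectors with complex numbers and put $\zeta=e^{2\pi\ii/3}$. The near-neighbor vectors are then $s_j=-\ii\ell\zeta^j$, $j=0,1,2$. With $\theta_j=\vec k\cdot\vec s_j$ and $z_j=e^{\ii\theta_j}$, define
\be
f\equiv\mathcal F_1=z_0+z_1+z_2\,,\qquad u=|f|^2\,,\qquad v=\re f^3\,.
\ee
Both $u$ and $v$ are even in $\vec k$ and periodic on the reciprocal lattice. The near-neighbor Hamiltonian $H_1$ has eigenvalues $\pm\eta_1|f|$, where $\eta_1$ is the hopping energy.

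Since $z_0z_1z_2=1$ and $|z_j|=1$, the $z_j$ are the eigenvalues of an $SU(3)$ matrix with trace $f$. They are the roots of
\be\label{cubic}
z^3-fz^2+\bar fz-1=0\,.
\ee

Introduce three angles, whose sum is $\pi$,
\be
\xi_0=\tfrac12(\theta_1-\theta_0)\,,\qquad \xi_1=\pi+\tfrac12(\theta_2-\theta_1)\,,\qquad \xi_2=\tfrac12(\theta_0-\theta_2)\,.
\ee
By the \emph{valley} we mean the region $T$ where all three are positive. It is the equilateral triangle with vertices at the $\Gamma$ points $0$ and $\big(\frac{2\pi}{\sqrt3\ell},\pm\frac{2\pi}{3\ell}\big)$. Its center is the Dirac point $K=\big(\frac{4\pi}{3\sqrt3\ell},0\big)$, and the midpoints of its sides are $M$ points. The other valley is $-T$, and together they make up one Brillouin zone.

The function
\be\label{D}
D=\frac{8}{3\sqrt3}\,\sin\xi_0\sin\xi_1\sin\xi_2
\ee
is positive in $T$, vanishes on its sides, and equals $1$ at $K$. The discriminant of (\ref{cubic}) is $\prod_{i<j}(z_i-z_j)^2=-27D^2$, so
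\be\label{disc}
27D^2=27-18u+8v-u^2\,.
\ee
The function $f$ maps $T$ one-to-one onto the region where the right-hand side is positive, which is the interior of a deltoid \cite{Koornwinder,BZ}.

We also have
\be
u=3+2\sum_j\cos2\xi_j=1-8\cos\xi_0\cos\xi_1\cos\xi_2\,.
\ee
Hence the part of $T$ with $u<1$ is the triangle $T_M$ whose vertices are the three $M$ points. It is half the size of $T$, and its boundary lies at the van Hove energy.

Finally, let $\chi_{mn}$ be the $SU(3)$ character with Dynkin labels $m,n\ge0$, evaluated at $(z_0,z_1,z_2)$. We use the following standard consequences of the Weyl character and integration formulae \cite{FH,Koornwinder}. The functions $D\chi_{mn}$ have equal norms and form a complete orthogonal set of Dirichlet eigenfunctions on $T$, with
\be\label{spec}
-\nabla_k^2(D\chi_{mn})=\ell^2(3+N_{mn})\,D\chi_{mn}\,,\qquad N_{mn}=m^2+mn+n^2+3m+3n\,.
\ee
Products of characters are sums of characters with non-negative coefficients. In particular,
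\be\label{pieri}
f\,\chi_{mn}=\chi_{m+1,n}+\chi_{m-1,n+1}+\chi_{m,n-1}\,,
\ee
where terms with a negative label are omitted. This gives $\chi_{11}=u-1$ and $\chi_{22}=u^2-2v$.

\section{From first to second layer, to all orders}
\label{second}

Write $\vec k=K+\vec p$. The supermomentum of \cite{layers}, normalized so that $\vec P_0=\vec p+O(\ell)$, is
\be
Z\equiv P_0^1+\ii P_0^2=-\frac{2}{3\ell}\,f\,.
\ee
It is a global coordinate on the valley, and $|Z|<2/\ell$.

Since $\vec x=\ii\nabla_k$, we have $F^{ij}=\partial P_0^j/\partial k^i$. With $\partial=\frac12(\partial_1-\ii\partial_2)$, let
\be\label{ab}
\alpha\equiv\partial Z=\frac13\sum_j\zeta^{-j}z_j\,,\qquad \beta\equiv\bar\partial Z=-\frac13\sum_j\zeta^{j}z_j\,.
\ee
Then
\be\label{F}
F^{ij}=\begin{pmatrix}\re(\alpha+\beta)&\im(\alpha+\beta)\\ \im(\beta-\alpha)&\re(\alpha-\beta)\end{pmatrix}.
\ee
Up to normalization, $\alpha$ and $\beta$ are the Lagrange resolvents of the cubic (\ref{cubic}). Cardano's method therefore expresses them through $Z$ alone. As shown in Appendix \ref{appA},
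\begin{align}
D&=\sqrt{1-\tfrac32\ell^2|Z|^2-\ell^3\re Z^3-\tfrac3{16}\ell^4|Z|^4}\;,\nonumber\\
\alpha&=\left[\tfrac12\left(1-\tfrac34\ell^2|Z|^2-\tfrac14\ell^3Z^3+D\right)\right]^{1/3},\qquad
\beta=-\frac{2\ell\bar Z+\ell^2Z^2}{4\alpha}\,,\label{exact}
\end{align}
with the continuous branch of the cube root that equals $1$ at $Z=0$. Equations (\ref{F}) and (\ref{exact}), with $[x^i,x^j]=0=[P_0^i,P_0^j]$, are the exact algebra of the second layer. The Jacobi identities hold because it is realized by operators.

Expanding, we find
\be
\alpha=1-\tfrac14\ell^2|Z|^2-\tfrac1{24}\ell^3\left(Z^3+2\re Z^3\right)+O(\ell^4)\,,\qquad
\beta=-\tfrac12\ell\bar Z-\tfrac14\ell^2Z^2+O(\ell^3)\,.
\ee
Through $O(\ell^2)$ this is the matrix of \cite{layers}. The symmetry of that matrix is lost at the next order, where $F^{12}-F^{21}=-\frac1{12}\ell^3\im Z^3$.

The exact algebra also determines its own domain, because
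\be\label{det}
\det F=|\alpha|^2-|\beta|^2=D\,.
\ee
It is nondegenerate throughout the valley and degenerates on the whole boundary. The canonical supercoordinates are $\frac12\{(F^{-1})^{ij},x^j\}$ to all orders, and they are singular on that boundary. The choice $X_0=x$ has no such singularity.

\section{From second to third layer, and beyond}
\label{third}

\subsection{The hypermomentum}

With next-to-near neighbors, the dispersion relation used in \cite{layers} is $E_\pm=\eta_1(\pm|f|-\tilde A|f|^2)$, where $\tilde A\simeq0.15$. The hypermomentum is $\vec P=\vec P_0(1-A|\vec P_0|)$, with $A=\frac32\tilde A\ell$ in our normalization.

For $0\le\tilde A<1/6$ we have $2A|\vec P_0|<1$, so this map is invertible on the entire valley:
\be\label{inv}
\vec P_0=\frac{2\vec P}{1+s}\,,\qquad s\equiv\sqrt{1-4A|\vec P|}=1-2A|\vec P_0|\,.
\ee
The chain rule gives the exact algebra of the third layer,
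\be\label{Fthird}
\mathcal F^{ij}(\vec P)=F^{ik}\!\left(\frac{2\vec P}{1+s}\right)\left[\frac{1+s}{2}\,\delta^{kj}-\frac{1-s}{2}\,\frac{P^kP^j}{|\vec P|^2}\right].
\ee
The square bracket by itself is the algebra obtained from canonical supervariables. Since $\frac12(1-s)=A|\vec P|+A^2|\vec P|^2+O(A^3)$, all three GUP algebras of \cite{layers} are truncations of (\ref{F}) and (\ref{Fthird}).

\subsection{Further neighbors}

The construction of \cite{layers} ends at second neighbors, because it relies on $\mathcal F_2=|f|^2-3$ and no similar relation was available for the higher hopping functions $\mathcal F_m$. Such relations exist for every $m$, once $\bar f$ is allowed along with $f$.

Indeed, every vector $\vec r$ joining two sites is an integer combination of the $\vec s_j$. Since $z_0z_1z_2=1$, the phase $e^{\ii\vec k\cdot\vec r}$ is a monomial in the $z_j$. The symmetries that fix a site permute the $\vec s_j$ in all six ways. The sum over a shell of equivalent neighbors is therefore a symmetric polynomial in the $z_j$. It is then a polynomial in their elementary symmetric functions, which by (\ref{cubic}) are $f$, $\bar f$ and $1$. For instance,
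\be
\mathcal F_3=\bar f^2-2f\,,\qquad \mathcal F_4=f|f|^2-2\bar f^2-f\,,\qquad \mathcal F_5=2v-6u+6\,.
\ee
For a shell on the opposite sublattice the monomials have degree $1$ modulo $3$, so the polynomial has no constant term.

It follows that any finite-range Hamiltonian with real hoppings and the symmetry of the honeycomb has the form
\be
H=h(\vec P_0)+\vec\sigma\cdot\vec B(\vec P_0)\,,\qquad \vec B(0)=0\,,
\ee
where $h$ and $\vec B$ are polynomials. Each new shell defines a further layer of Dirac type, with the exact algebra $[x^i,B^j]=\ii F^{ik}\,\partial B^j/\partial P_0^k$.

\section{From the algebra to the uncertainty relations}
\label{relations}

\subsection{The states}

Let $\psi$ be a normalized lattice state with finite $\Delta x$. Its Bloch function $\hat\psi(\vec k)\in\mathbb C^2$ has components $\sum_{\vec r}\psi(\vec r)e^{-\ii\vec k\cdot\vec r}$, summed over the actual positions of each sublattice. Finite $\Delta x$ means that $\hat\psi$ has square-integrable first derivatives.

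We call $\psi$ \emph{admissible} if $\hat\psi$ vanishes on the valley boundaries. This is automatic for a state supported in one valley, because every side of $T$ is shared with a copy of $-T$. It also holds for superpositions of such states, and for all states supported in $u\le1$.

For an admissible state, multiply $\hat\psi$ by $e^{\ii\vec k\cdot\av{\vec x}}$ and fold $-T$ onto $T$ by $\vec k\to-\vec k$. We get a function $\varphi:T\to\mathbb C^4$ in the Dirichlet space $H^1_0(T)$, with
\be\label{dict}
\int_T|\varphi|^2=1\,,\qquad \Delta x^2=\int_T|\nabla\varphi|^2\,,\qquad
t\equiv\int_Tu\,|\varphi|^2=\tfrac94\ell^2\av{P_0^2}=\frac{\av{H_1^2}}{\eta_1^2}\,.
\ee
Conversely, any real normalized $\varphi\in H_0^1(T)$, times a constant unit spinor, is a one-valley state for which (\ref{dict}) holds. The integrations by parts below are done for smooth $\varphi$ of compact support, and the resulting inequalities extend by density.

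\subsection{A sharp relation and its minimal states}

Consider the vector
\be
\Pi^i=F^{ij}P_0^j=\frac{2}{9\ell^2}\,\partial_iu\,.
\ee
For $H_1$ this is the energy times the group velocity, divided by the squared Fermi velocity. In the Dirac limit it reduces to $\vec p$. From Appendix \ref{appA},
\be\label{gradu}
|\nabla u|^2=\ell^2(9u-3\chi_{22})\,,\qquad\text{that is,}\qquad |\vec\Pi|^2=|Z|^2-\ell\re Z^3-\tfrac34\ell^2|Z|^4\,.
\ee

Write $\varphi=Dg$. Equation (\ref{spec}), applied to $\chi_{00}=1$ and $\chi_{11}=u-1$, gives
\be
\int_T|\nabla\varphi|^2-3\ell^2=\int_TD^2|\nabla g|^2\,,\qquad \nabla\cdot(D^2\nabla u)=9\ell^2(1-u)D^2\,.
\ee
Multiplying the second identity by $|g|^2$ and integrating,
\be\label{parts}
9\ell^2(1-t)=-2\re\int_TD^2\,g^\dagger\,\nabla u\cdot\nabla g\,.
\ee
The Cauchy--Schwarz inequality now yields
\be\label{sharp}
\left(\Delta x^2-3\ell^2\right)\av{\Pi^2}\ \ge\ \left(1-\tfrac94\ell^2\av{P_0^2}\right)^2 .
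\ee
Equality holds when $\nabla g$ is a real constant times $g\nabla u$. Thus (\ref{sharp}) is saturated by every member of the family
\be\label{family}
\varphi_c\propto D\,e^{-cu/2}\,,\qquad c\in\mathbb R\,.
\ee
For these states (\ref{parts}) reads $c\av{|\nabla u|^2}=9\ell^2(1-t)$, so that
\be\label{famx}
\Delta x^2=3\ell^2+\tfrac94\ell^2\,c\,(1-t)\,.
\ee

\subsection{The GUP}

To reach (\ref{GUP}) we must replace $\av{\Pi^2}$ by $\av{P_0^2}$. No pointwise comparison does this, since the trigonal warping term in (\ref{gradu}) has either sign. In units $\ell=1$, the claim is
\be\label{claim}
\int_T|\nabla\varphi|^2-3\ \ge\ \frac94\,\frac{(1-t)^2}{t}\,.
\ee
We treat the two sides of $t=1$ separately.

\emph{The case $t\ge1$.} Expand $\varphi=D\sum g_{mn}\chi_{mn}$, and let $\varphi_+=D\sum|g_{mn}|\chi_{mn}$. By (\ref{spec}), the two functions have the same norm and the same $\int|\nabla\varphi|^2$. Multiplication by $u=\chi_{11}+1$ and by $\chi_{22}$ has non-negative matrix elements in this basis. Hence $t_+\ge t$ and $\av{\chi_{22}}_+\ge0$, where the subscript refers to $\varphi_+$.

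By (\ref{gradu}), $\av{|\nabla u|^2}_+\le9t_+$. Applying (\ref{sharp}) to $\varphi_+$ gives (\ref{claim}) with $t_+$ in place of $t$. Since $(1-t)^2/t$ increases for $t\ge1$, the claim follows.

\emph{The case $t<1$.} Let $E(\lambda)$ be the lowest Dirichlet eigenvalue of $-\nabla^2+\lambda u$ on $T$. The essential estimate is
\be\label{key}
E(\lambda)\ \ge\ 3+\tfrac92c\qquad\text{for}\quad\lambda=\tfrac94c(c+2)\,,\quad c>0\,.
\ee
We prove it for $c\le8/3$ in Appendix \ref{appB}, by a sum of squares in the character basis. For $c\ge8/3$ we prove it in Appendix \ref{appC}, with a vector field built from the exact algebra.

Applied to each component of $\varphi$, (\ref{key}) gives
\be
\int_T|\nabla\varphi|^2-3\ \ge\ \tfrac92c-\tfrac94c(c+2)\,t\,.
\ee
The choice $c=(1-t)/t$ turns this into (\ref{claim}). This proves (\ref{GUP}) for all admissible states.

\emph{Optimality.} The state $\varphi_0\propto D$ has $t=1$ and $\Delta x^2=3\ell^2$, so it saturates (\ref{GUP}). The term $3\ell^2$ therefore cannot be increased, and with it fixed the coefficient $9/4$ cannot be changed. As $c\to\infty$, the states $\varphi_c$ approach Gaussian packets centered at $K$, and Laplace's method gives $ct\to1$. Then (\ref{famx}) gives $\Delta x^2\av{P_0^2}\to1$, so the coefficient of the last term of (\ref{GUP}) cannot be increased either.

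The bound is also very tight near its minimum. By (\ref{pieri}), the first four moments of $u$ in the state $\varphi_0$ are $1,2,6,23$. In the state $\varphi_c$ we then have $t=1-c+c^2-\frac56c^3+O(c^4)$. By (\ref{famx}), the two sides of (\ref{GUP}) differ only by
\be
\tfrac38\,\ell^2(1-t)^4+O\big((1-t)^5\big)\,.
\ee
We do not claim that (\ref{GUP}) is saturated for $t\neq1$.

The relation is kinematical, so it holds whatever the hopping parameters are. When $\av{\vec P_0}=0$, the quantity $\av{P_0^2}$ is the variance of the supermomentum. In the third layer one substitutes $\av{P_0^2}=4\av{|\vec P|^2/(1+s)^2}$, from (\ref{inv}).

\subsection{The minimal length}

From (\ref{GUP}), the minimal length of a valley is
\be\label{min}
\Delta x_{\min}=\sqrt3\,\ell\simeq2.46\ \text{\AA}\,.
\ee
It is the same in all layers, since they share the coordinates $x$. The ground state in (\ref{spec}) is nondegenerate, so the minimum is reached only when $\varphi$ is $D$ times a constant vector.

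One may suspect that (\ref{min}) depends on where we drew the valley boundary. In fact no other choice gives a smaller value. Suppose only that the state and its time reverse have disjoint momentum supports. With $\phi=|\hat\psi|$, this means $\phi(\vec k)\phi(-\vec k)=0$ almost everywhere.

The function $\phi$ is periodic, and $\int|\nabla\phi|^2\le\Delta x^2$ over the Brillouin zone. The odd function $w(\vec k)=\phi(\vec k)-\phi(-\vec k)$ has $\int w^2=2$ and $\int|\nabla w|^2\le2\Delta x^2$, because the two supports are disjoint. Its Fourier series contains only nonzero lattice vectors, whose length is at least $\sqrt3\,\ell$. Hence $\int|\nabla w|^2\ge3\ell^2\int w^2$, and again $\Delta x\ge\sqrt3\,\ell$.

A restriction on the energy can replace valley polarization. For $0\le\tilde A<1/6$, both branches $E_\pm$ are monotonic in $|f|$. The states with energy between the two van Hove singularities are then exactly those supported in $u\le1$, in both bands and both valleys. For them $\varphi\in H_0^1(T_M)$. Halving a triangle multiplies its Dirichlet eigenvalues by four, so
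\be\label{window}
\Delta x\ \ge\ 2\sqrt3\,\ell\simeq4.92\ \text{\AA}\,.
\ee
Equality holds for $\varphi\propto D(1-u)$ on $T_M$, by (\ref{spec}).

Some restriction on the states is necessary, since an electron on a single atom has $\Delta x=0$. For arbitrary states one can use $\nabla^2u=3\ell^2(3-u)$, which gives $3\ell^2(3-t)=-2\int\phi\,\nabla\phi\cdot\nabla u$ over the zone. In place of (\ref{sharp}) we obtain
\be\label{all}
\Delta x^2\,\av{\Pi^2}\ \ge\ \left(1-\tfrac34\ell^2\av{P_0^2}\right)^2 ,
\ee
which is saturated by $\hat\psi\propto(e^{-cu/2},0)$. This is the honeycomb counterpart of the lattice relations of \cite{JKS,FB}. The minimal length thus comes from confinement to the domain on which the algebra is nondegenerate, which the local expansion behind (\ref{old}) does not take into account.

\section{Conclusions}
\label{concl}

We have completed the ladder $x=X_0=X$ of \cite{layers}. The algebra of the second layer is (\ref{F}) with (\ref{exact}), and that of the third is (\ref{Fthird}). Both are exact on a whole valley, and the construction continues to neighbors of any order.

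The exact algebra carries an uncertainty relation of the type studied in QG. Let $a_0=\sqrt3\,\ell$ be the lattice constant, and let $\mathcal E=\av{H_1^2}^{1/2}$ be the root mean square near-neighbor energy, measured from the Dirac point. Then (\ref{GUP}) reads
\[
\Delta x^2\ \ge\ a_0^2\left[1+\frac34\left(\frac{|\eta_1|}{\mathcal E}-\frac{\mathcal E}{|\eta_1|}\right)^2\right].
\]
At low energy this is Heisenberg's relation. Its minimum is the lattice constant, reached when $\mathcal E$ equals the hopping energy. Beyond that point, more energy makes the bound on localization worse. For states between the van Hove singularities the minimal length is $2a_0$.

These statements concern the tight-binding model of a perfect sheet, with $x$ the position of the sites. They apply to the Dirac quasiparticles only, and we have not designed an experiment. Within these limits, the analog GUP of graphene has no free parameter and involves only the laboratory position and the energy distribution of a wave packet.

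\appendix

\section{The exact algebra: more details}
\label{appA}

We use $z_iz_j=\bar z_l$ for distinct $i,j,l$, and $\sum_jz_j^2=f^2-2\bar f$. Multiplying out the sums in (\ref{ab}) gives
\be\label{res}
\alpha\beta=\frac{3\bar f-f^2}{9}\,,\qquad \alpha^3-\beta^3=\frac{27-9u+2f^3}{27}\,,
\ee
and
\be\label{ids}
|\alpha|^2+|\beta|^2+\frac u9=1\,,\qquad \bar\alpha-\alpha^2=\frac{f\beta}{3}\,.
\ee
In the same way,
\be
|\alpha|^2-|\beta|^2=\frac{2}{3\sqrt3}\sum_j\sin2\xi_j\,.
\ee
This equals $D$ because $\sum_j\xi_j=\pi$, which proves (\ref{det}). It also shows that $\alpha\neq0$ in $T$.

From (\ref{res}) and (\ref{disc}),
\be
(\alpha^3+\beta^3)^2=(\alpha^3-\beta^3)^2+4(\alpha\beta)^3=\frac{27-18u+8v-u^2}{27}=D^2\,.
\ee
At $K$ we have $\alpha=1$ and $\beta=0$, so by continuity $\alpha^3+\beta^3=D$ throughout $T$. Combining this with (\ref{res}) and putting $f=-\frac32\ell Z$ gives (\ref{exact}). The branch is well defined because $T$ is simply connected and $\alpha$ does not vanish there.

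Finally, $\vec s_i\cdot\vec s_j=\frac12\ell^2(3\delta_{ij}-1)$ implies
\be
\nabla f\cdot\nabla f=\ell^2(3\bar f-f^2)\,,\qquad \nabla f\cdot\nabla\bar f=\tfrac12\ell^2(9-u)\,.
\ee
Hence $|\nabla u|^2=\ell^2(9u-3u^2+6v)$, which is (\ref{gradu}).

\section{The estimate (\ref{key}) for $0<c\le8/3$: more details}
\label{appB}

We set $\ell=1$ and $\tau=c/(c+2)$. Then $0<\tau\le4/7$, and
\[
\lambda=\frac{9\tau}{(1-\tau)^2}\,,\qquad \frac92c=\frac{9\tau}{1-\tau}\,.
\]

Write the normalized ground state as $D\sum g_{mn}\chi_{mn}$, with the measure scaled so that $\int_TD^2=1$. It is positive and nondegenerate, so it is invariant under the symmetries of $T$. Rotations about $K$ multiply $f$ by a cube root of unity, and $k_y\to-k_y$ sends $f$ to $\bar f$. Therefore $g_{mn}=0$ unless $m\equiv n$ modulo $3$, and $g_{mn}=g_{nm}$ is real.

By (\ref{spec}) and (\ref{pieri}), the quantity $Q\equiv\frac19(1-\tau)^2\left[E(\lambda)-3-\frac92c\right]$ is
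\be\label{Q}
Q=\sum_{m,n}d(N_{mn})\,g_{mn}^2+\tau\sum_{m,n}\left(g_{m-1,n}+g_{m+1,n-1}+g_{m,n+1}\right)^2 ,
\ee
where $d(N)=(1-\tau)\left[(1-\tau)N/9-\tau\right]$. We must show that $Q\ge0$.

Denote by $g_0,\dots,g_6$ the coefficients $g_{00},g_{11},g_{30},g_{22},g_{41},g_{60},g_{52}$. Their values of $N$ are $0,9,18,24,36,54,60$. Apart from their mirror images, all other coefficients have $N\ge45$ and so $d(N)\ge0$. We drop those from the first sum in (\ref{Q}). In the second sum we keep only
\[
(m,n)=(1,0),\ (0,2),\ (2,1),\ (4,0),\ (1,3),\ (0,5),\ (5,1)\,.
\]
This gives $Q\ge Q_1+Q_2+Q_3+Q_4$, with
\begin{align*}
Q_1&=-\tau(1-\tau)g_0^2+(1-\tau)(1-2\tau)g_1^2+\tau\left[(g_0+g_1)^2+(g_1+g_2)^2+(g_1+g_2+g_3)^2\right],\\
Q_2&=(4-10\tau+6\tau^2)\,g_2^2+\tfrac13(8-19\tau+11\tau^2)\,g_3^2\,,\\
Q_3&=(8-18\tau+10\tau^2)\,g_4^2+\tau\left[(g_2+g_4)^2+(g_2+g_3+g_4)^2\right],\\
Q_4&=2d(54)\,g_5^2+2d(60)\,g_6^2+\tau\left[(g_4+g_5)^2+(g_4+g_5+g_6)^2\right].
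\end{align*}

The ratio $d(54)/\tau=(1-\tau)(6-7\tau)/\tau$ decreases on our interval and equals $3/2$ at $\tau=4/7$. So $2d(60)\ge2d(54)\ge3\tau$. Minimizing over $g_6$ and then over $g_5$,
\be
Q_4\ \ge\ \tau\left[3g_5^2+\tfrac74(g_4+g_5)^2\right]\ \ge\ \tfrac{21}{19}\tau g_4^2\ \ge\ \tau g_4^2\,.
\ee

Put $S=2g_2+g_3$ and $R=g_2^2+(g_2+g_3)^2$. On our interval $8-15\tau+10\tau^2\ge132/49>8/3$, and therefore
\be
Q_3+Q_4\ \ge\ (8-15\tau+10\tau^2)\,g_4^2+2\tau g_4S+\tau R\ \ge\ -\tfrac38\tau^2S^2+\tau R\,.
\ee
Completing squares in $Q_1$,
\be
Q_1=(\tau g_0+g_1)^2+\tfrac12(2\tau g_1+S)^2-\tfrac12S^2+\tau R\,.
\ee
Adding up,
\begin{align}
Q&\ \ge\ Q_2+2\tau R-\left(\tfrac12+\tfrac38\tau^2\right)S^2\nonumber\\
&\ =\ \tfrac18\left[2(2-3\tau)g_2-(2-\tau)g_3\right]^2+\tfrac16\left(10-23\tau+19\tau^2\right)g_3^2\,.
\end{align}
The last quadratic in $\tau$ has discriminant $529-760<0$. Hence $Q\ge0$.

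\section{The estimate (\ref{key}) for $c\ge8/3$: more details}
\label{appC}

Again $\ell=1$. Put $2\omega=3+\frac92c$, so that $\omega\ge15/2$ and $9\lambda=4\omega^2+6\omega-18$.

We use the vector-field form of Barta's bound \cite{Barta}. For a smooth real field $\vec V$ and $\varphi\in H_0^1(T)$, expanding $\int|\nabla\varphi+\vec V\varphi|^2\ge0$ gives
\[
\int_T|\nabla\varphi|^2\ \ge\ \int_T\left(\nabla\cdot\vec V-|\vec V|^2\right)|\varphi|^2 .
\]
It is thus enough to find $\vec V$ such that, everywhere in $T$,
\be
\Phi\equiv\nabla\cdot\vec V-|\vec V|^2+\lambda u-2\omega\ \ge\ 0\,.
\ee
In complex notation, we choose
\be
V=\left[\omega-\tfrac52(1-\bar\alpha)\right]Z\,.
\ee

Define $\rho=|f|/3$, $a=1-\re\alpha$ and $\epsilon=|1-\alpha|^2$. Since $|\alpha|\le1$, we have $a\ge0$ and $a^2\le\epsilon\le2a$. Also $|Z|^2=4\rho^2$.

The divergence of a complex field $V$ is $2\re\partial V$. From $\nabla^2Z=-Z$ we get $\partial\bar\alpha=-\bar Z/4$. The divergences of $Z$ and $\bar\alpha Z$ are then $2(1-a)$ and $2(|\alpha|^2-\rho^2)$, and so
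\[
\nabla\cdot\vec V=2\omega-(2\omega+5)a+5\epsilon-5\rho^2\,,\qquad |\vec V|^2=\rho^2\left(4\omega^2-20\omega a+25\epsilon\right).
\]
It follows that $\Phi=\Phi_0+(2\omega-15)\,\Phi_1$, where
\be
\Phi_0=-20a+5\epsilon+\rho^2(22+150a-25\epsilon)\,,\qquad \Phi_1=\rho^2(3+10a)-a\,.
\ee
We show that both are non-negative.

\emph{The region $\rho\ge1/3$.} Here $\Phi_1\ge(3+a)/9>0$. The bracket in $\Phi_0$ is at least $22+100a>0$, so
\be
\Phi_0\ \ge\ \tfrac19(22-30a+20\epsilon)\ \ge\ \tfrac19(22-30a+20a^2)\ >\ 0\,.
\ee

\emph{The region $\rho<1/3$.} This is the triangle $T_M$. We have $\re(\bar\alpha-\alpha^2)=a(1-a)+(\im\alpha)^2$. The identities (\ref{ids}) then give
\[
a(1-a)\le\rho|\beta|\,,\qquad |\beta|^2\le2a-a^2-\rho^2\,.
\]
Wherever $a\le1$ we may square the first inequality and insert the second. The result is $\left[a(1-a)-\rho^2\right]^2\le a^2\rho^2$, and hence
\be\label{arho}
a\,(1-a-\rho)\le\rho^2\,.
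\ee
For $\rho<1/3$, this excludes $a=1/3$. Since $T_M$ is connected and $a=0$ at $K$, we have $a<1/3$ on all of $T_M$. Then $1-a-\rho>1/3$, and (\ref{arho}) gives $a\le3\rho^2$. Thus $\Phi_1\ge0$.

Using $a\le3\rho^2$ once more,
\be
22\,(1-a-\rho)\ \ge\ 20-150\rho^2+2\left(1-11\rho+42\rho^2\right)\ \ge\ 20-150\rho^2\,,
\ee
because $11^2<4\cdot42$. With (\ref{arho}), this gives $20a\le\rho^2(22+150a)$. Therefore $\Phi_0\ge5\epsilon(1-5\rho^2)\ge0$, which completes the proof of (\ref{key}).

\end{document}
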